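\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\EE}{{\cal E}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Small classes, fragility and the growth of expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norine proved that every graph class with expansion $2^{O(r^{1/3-\varepsilon})}$ is small,
and that expansion $2^{O(\sqrt{r\log r})}$ does not suffice. We close this gap by showing that expansion
$2^{O(\sqrt{r})}$ forces a class to be small, while no bound of the form $2^{\omega(\sqrt{r})}$ does.
More generally, for $1/2\le\alpha<1$, the number of unlabelled $n$-vertex graphs with expansion bounded by
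$2^{c(r+1)^\alpha}$ is $2^{\Theta(n(\log n)^{2-1/\alpha})}$.
\end{abstract}

A class of graphs is \emph{small} if, for some constant $a$ and every $n$, it contains at most $n!a^n$ graphs with vertex set
$\{1,\ldots,n\}$. It is \emph{tiny} if it contains at most $a^n$ graphs on $n$ vertices up to isomorphism.
Thus, the graphs of a tiny class can be stored with a constant number of bits per vertex, and every tiny class is small.
Forests and planar graphs form tiny classes, while the class of cubic graphs is not small.

Norine, Seymour, Thomas and Wollan~\cite{nstw} proved that all proper minor-closed classes are small.
The same is true for subgraph-closed classes with strongly sublinear separators (see~\cite{bbk,smallcl}) and for classes of bounded
twin-width~\cite{tww}. It is natural to ask how sparse a class has to be for sparsity alone to make it small.
A suitable scale is provided by the theory of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad1}, whose definitions we now recall.

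An \emph{$r$-minor} of a graph $G$ is a simple graph arising from a subgraph of $G$ by the contraction of disjoint connected subgraphs
of radius at most $r$. The largest ratio $|E(H)|/|V(H)|$ over the $r$-minors $H$ of $G$ is denoted by $\nabla_r(G)$.
For a function $f$, let $\Ex(f)$ be the class of graphs $G$ with $\nabla_r(G)\le f(r)$ for all integers $r\ge 0$; these graphs have
\emph{expansion bounded by $f$}. Proper minor-closed classes correspond to constant functions $f$, strongly sublinear separators correspond
to polynomials~\cite{dnorin}, and cubic graphs have exponential expansion. Hence, smallness is lost somewhere between polynomial
and exponential growth of $f$. Dvo\v{r}\'ak and Norine narrowed the range as follows.

\begin{theorem}[Dvo\v{r}\'ak and Norine~\cite{smallcl}]\label{thm-dn}
For all $c>1$ and $\varepsilon>0$, the class of graphs with expansion bounded by $c^{r^{1/3-\varepsilon}}$ is small.
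The class of graphs with expansion bounded by $6\cdot 3^{\sqrt{r\log(r+e)}}$ is not small.
\end{theorem}

We are not aware of any later improvement of either bound. Our main result locates the threshold, up to a constant factor in the exponent.
From now on, logarithms are binary.

\begin{theorem}\label{thm-main}
Let $f:\{0,1,\ldots\}\to[2,\infty)$ be a non-decreasing function.
\begin{itemize}
\item[(a)] If $\log f(r)=O(\sqrt{r})$, then $\Ex(f)$ is tiny, and hence small.
\item[(b)] If $\log f(r)/\sqrt{r}$ tends to infinity, then $\Ex(f)$ is not small.
\item[(c)] If $\log f(r)/(r+1)$ is non-increasing, then $\Ex(f)$ is small if and only if $\log f(r)=O(\sqrt{r})$.
\end{itemize}
\end{theorem}

The assumption of (c) holds whenever $\log f$ is concave, so only functions of irregular growth are left undecided.
No bound on the maximum degree is assumed. We also determine how the number of graphs grows beyond the threshold.
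Let $\EE(c,\alpha)$ denote the class of graphs with expansion bounded by $2^{c(r+1)^\alpha}$.

\begin{theorem}\label{thm-count}
For all $c\ge 1$ and $1/2\le\alpha<1$, the number of $n$-vertex graphs in $\EE(c,\alpha)$ up to isomorphism is
$2^{\Theta(n(\log n)^{2-1/\alpha})}$.
\end{theorem}

The lower bounds come from subdivided cubic graphs, the natural examples in this context, and only need a suitable choice of parameters.
The upper bound has three ingredients.

The first one comes from the work of Dvo\v{r}\'ak~\cite{frag} on fractional fragility.
For graphs of bounded degree with strongly sublinear separators, he passes from components of size $N$ to components of size $N^\delta$,
for a fixed $\delta<1$, deleting each vertex with probability $O(1/\log N)$. When this is iterated, the losses form a geometric series
dominated by its last term, and so deleting an $\varepsilon$-fraction of the graph leaves components of size $2^{O(1/\varepsilon)}$.
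In~\cite{frag}, the iteration serves to derive a bound on the expansion. We run it with a bound on the expansion as the
hypothesis, and obtain the following statement. For $\alpha=1/2$, it gives the same rate $2^{O(1/\varepsilon)}$.

\begin{lemma}\label{lemma-split}
Let $c\ge1$, $1/2\le\alpha<1$ and $\beta=\alpha/(1-\alpha)$. There exists $b$ such that for $0<\varepsilon\le 1$,
every graph $G\in\EE(c,\alpha)$ of maximum degree at most $\Delta$ has a set of at most $\varepsilon|E(G)|$ edges whose
removal leaves only components with at most $\max\bigl(\Delta^{12},2^{b\varepsilon^{-\beta}}\bigr)$ vertices.
\end{lemma}

Lemma~\ref{lemma-split} is useless in the presence of vertices of very large degree. The second ingredient
shows that most of the edges that are incident with such vertices and lie in cycles can be deleted, and restored later at a total cost of
$O(n)$ bits.

Even for bounded degree, Lemma~\ref{lemma-split} does not directly yield Theorem~\ref{thm-main}(a). Applied with $\varepsilon=2^{-j}$
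for $j=1,2,\ldots$, it produces $O(n/2^j)$ edges at the $j$-th scale, and each of them takes $O(2^j)$ bits to describe.
As there are about $\log\log n$ scales, this adds up to $O(n\log\log n)$ bits.
The third ingredient removes the extra factor. We go through the scales from the smallest one, and at each of them we delete the edges that have
become cheap to describe. We arrange that a typical edge deleted at the $j$-th scale takes about $2^j$ other edges out of all cycles.
These edges pay for its description, and they do not take part in the later scales.

We prove Lemma~\ref{lemma-split} in Section~\ref{sec-split}. The other two ingredients are the subject of Sections~\ref{sec-degree}
and~\ref{sec-count}. In Section~\ref{sec-threshold}, we give the lower bounds and deduce Theorems~\ref{thm-main} and~\ref{thm-count}.

\section{Counting and partitioning results}\label{sec-tools}

All our descriptions of graphs consist of small subsets of known sets. We count them using the following estimate.

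\begin{lemma}\label{lemma-subsets}
Let $n,\sigma\ge 1$ and $w,k\ge 0$. A set with at most $2^wn$ elements has at most $2^{k(w+\log\sigma)+2n/\sigma}$ subsets of size at most $k$.
\end{lemma}
\begin{proof}
Let $N$ be the size of the set and let $\lambda=2^w\sigma\ge 1$. The number of subsets in question is at most
$\sum_{i=0}^N\binom{N}{i}\lambda^{k-i}=\lambda^k(1+1/\lambda)^N\le\lambda^ke^{n/\sigma}$.
\end{proof}

We will twice apply to a graph a construction which deletes edges, involves some arbitrary choices, and does not refer to the names of the vertices.
Relabelling the input of such a construction just relabels its possible outcomes. This has the following consequence.

\begin{observation}\label{obs-iso}
Suppose that each graph is a possible outcome of such a construction for at most $K$ inputs with the same vertex set.
Then the number of inputs up to isomorphism is at most $K$ times the number of outcomes up to isomorphism.
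\end{observation}

There are at most $4^n$ forests on $n$ vertices up to isomorphism, since each of them arises by deleting the root of a rooted plane tree with $n$ edges.
We also need a standard way of cutting up trees.

\begin{lemma}\label{lemma-tree}
Let $t,\Delta\ge 1$ be integers and let $T$ be a tree of maximum degree at most $\Delta$ with at least $t$ vertices.
By removing at most $|V(T)|/t$ edges, we can split $T$ into trees of radius less than $t$, each with at least $t$ and at most
$(\Delta+1)t$ vertices.
\end{lemma}
\begin{proof}
Root $T$, and let $v$ be a deepest vertex such that the subtree $T_v$ rooted at $v$ has at least $t$ vertices. Then $T_v$ has at most
$1+\Delta(t-1)$ vertices, all at distance less than $t$ from $v$. If at least $t$ vertices lie outside of $T_v$, we split $T_v$ off and apply induction
to the rest. Otherwise, $T$ has at most $(\Delta+1)t$ vertices, all at distance less than $t$ from $v$, and we leave it whole.
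The bound on the number of removed edges follows from the lower bound on the size of the parts.
\end{proof}

Throughout Sections~\ref{sec-split}--\ref{sec-count}, we fix $c\ge 1$ and $1/2\le\alpha<1$, and we let $\beta=\alpha/(1-\alpha)$. Note that $\beta\ge 1$ and
$1+1/\beta=1/\alpha$. All constants, including those in the $O$-notation, depend only on $c$ and $\alpha$. As these sections only concern upper bounds,
we can assume that $c$ is an integer. The class $\EE(c,\alpha)$ is closed under subgraphs, and its $n$-vertex members have at most $2^cn$ edges.

\section{Fragility and expansion}\label{sec-split}

For a set $X$ of vertices of a graph, let $\vol(X)$ be the sum of the degrees of the vertices in $X$, and let $\partial X$ be the set of edges with exactly
one end in $X$. The iteration requires a set with few outgoing edges which is smaller than the whole graph by a polynomial factor.
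If there is no such set, we find a dense shallow minor. We do so by growing balls that avoid the paths found so far, a technique
familiar from~\cite{plotkin,komszem,shapsud}.

\begin{lemma}\label{lemma-step}
There exist $\gamma>0$ and $M_0$ such that the following holds for every real number $M\ge M_0$ and for $\ell=\gamma(\log M)^{1/\beta}$.
If $G\in\EE(c,\alpha)$ has maximum degree at most $M^{1/12}$ and $0<\vol(V(G))\le M$, then some set $X\subseteq V(G)$ satisfies
$0<\vol(X)\le M^{11/12}$ and $|\partial X|\le\vol(X)/\ell$.
\end{lemma}
\begin{proof}
Choose $\gamma$ so that $c(7\gamma)^\alpha\le 1/24$. Let $a=M^{1/12}$ and
$r=\lceil 2\ell\log M\rceil=\lceil 2\gamma(\log M)^{1/\alpha}\rceil$. We take $M_0$ large enough for all the estimates below; note that
$\ell$ and $r$ tend to infinity with $M$, and are bounded by a power of $\log a$. Since $3r+1\le 7\gamma(\log M)^{1/\alpha}$, we have
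\begin{equation}\label{eq-nabla}
\nabla_{3r}(G)\le 2^{c(7\gamma)^\alpha\log M}\le\sqrt{a}.
\end{equation}
We can assume that $G$ has no isolated vertices. Suppose for a contradiction that the set $X$ does not exist. We first show the following.
\begin{itemize}
\item[($\star$)]\emph{Let $W$ and $X_0\neq\emptyset$ be disjoint sets of vertices with $\vol(X_0)\ge 2\ell\,\vol(W)$. Then the set of vertices at distance at most
$r$ from $X_0$ in $G-W$ has volume greater than $a^{11}$.}
\end{itemize}
Here all volumes are measured in $G$. Let $X_i$ be the set of vertices at distance at most $i$ from $X_0$ in $G-W$, and suppose that $\vol(X_r)\le a^{11}$.
For $i<r$, we then have $|\partial X_i|>\vol(X_i)/\ell$. At most $\vol(W)\le\vol(X_i)/(2\ell)$ edges of $\partial X_i$ end in $W$, and all others end in
$X_{i+1}\setminus X_i$. Therefore, $\vol(X_{i+1})\ge\bigl(1+\frac{1}{2\ell}\bigr)\vol(X_i)$, and $\vol(X_r)\ge 2^{r/(2\ell)}\ge M$.
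This contradiction proves ($\star$).

\medskip

By ($\star$) for $W=\emptyset$ and a single vertex, $G$ contains a rooted tree $T$ of depth at most $r$ with more than $a^{10}$ vertices.
Lemma~\ref{lemma-tree} splits $T$ into subtrees with at least $a^6$ and at most $4a^7$ vertices. Each of them has radius at most $r$, and there are at least
$a^3/4$ of them. Let $Q_1,\ldots,Q_q$ be the vertex sets of $q=\lceil a^2\rceil$ of these subtrees.

An \emph{$ij$-link} is a path of length at most $2r$ from $Q_i$ to $Q_j$, where $i\neq j$, with no internal vertex in $Q_i\cup Q_j$. It may pass through the other sets.
Let $\PP$ be a maximal family of pairwise vertex-disjoint links containing at most one $ij$-link for each pair $\{i,j\}$.
Let $J$ be the graph on $\{1,\ldots,q\}$ whose edges are the pairs linked in $\PP$, and let $W$ be the set of vertices of the paths in $\PP$.
We have $\vol(W)\le a(2r+1)q^2\le a^6/(2\ell+1)$. Hence, ($\star$) applies with $X_0=Q_i\setminus W$, and the set $Y_i$ of vertices at distance at most $r$
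from $Q_i\setminus W$ in $G-W$ has volume greater than $a^{11}$.

If $Y_i\cap Y_j\neq\emptyset$ for $i\neq j$, then $G-W$ contains an $ij$-link, and $ij\in E(J)$ by the maximality of $\PP$. The total volume is at most $a^{12}$,
and thus every independent set of $J$ has size less than $a$. By Tur\'an's theorem, the average degree of $J$ is at least $q/a-1$, and so
$|\PP|\ge q(a-1)/2$.

Select each of the sets $Q_1,\ldots,Q_q$ independently with probability $p=1/(2r)$. An $ij$-link in $\PP$ \emph{survives} if $Q_i$ and $Q_j$ are selected and it meets
no other selected set. This happens with probability at least $p^2(1-p)^{2r-1}\ge p^2/3$.
Add the internal vertices of each surviving link to one of the two sets that it joins, and contract the resulting sets. We get a $3r$-minor of $G$ with a vertex for each
selected set and an edge for each surviving link. Applying (\ref{eq-nabla}) and taking expectations, we obtain $p^2|\PP|/3\le pq\sqrt{a}$.
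Consequently, $a-1\le 12r\sqrt{a}$, which is false for large $M$.
\end{proof}

We now iterate Lemma~\ref{lemma-step}, following the scheme of~\cite{frag}.

\begin{proof}[Proof of Lemma~\ref{lemma-split}]
Let $b\ge\log M_0$ be a sufficiently large constant and let $m=\max\bigl(\Delta^{12},2^{b\varepsilon^{-\beta}}\bigr)$.
For $i\ge 0$, let $N_i=m^{(12/11)^i}$ and $\ell_i=\gamma(\log N_i)^{1/\beta}$.

Consider a subgraph of $G$ whose components have volume at most $N_i$, where $i\ge 1$. In each component, apply Lemma~\ref{lemma-step} with $M=N_i$, remove
the edges of $\partial X$, set $X$ aside, and repeat this in the rest of the component until no edges are left there.
The sets $X$ are disjoint, and thus we remove at most $2|E(G)|/\ell_i$ edges in total. Afterwards, every component has volume at most $N_i^{11/12}=N_{i-1}$.

Start with an index $i$ such that $N_i\ge\vol(V(G))$, and perform this step for $i,i-1,\ldots,1$. The resulting components have volume at most $m$, and hence at most $m$
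vertices. The fraction of the edges that were removed is at most
$$\sum_{i\ge 1}\frac{2}{\ell_i}=\frac{2}{\gamma(\log m)^{1/\beta}}\sum_{i\ge 1}\Bigl(\frac{11}{12}\Bigr)^{i/\beta}
\le\frac{2\varepsilon}{\gamma b^{1/\beta}}\sum_{i\ge 1}\Bigl(\frac{11}{12}\Bigr)^{i/\beta},$$
which is at most $\varepsilon$ when $b$ is large enough.
\end{proof}

\section{Vertices of large degree}\label{sec-degree}

An edge of a graph is \emph{cyclic} if it lies in a cycle. For $j\ge 0$, let
$$\sigma_j=2^j,\qquad t_j=\bigl\lceil\sigma_j^{1/\alpha}\bigr\rceil,\qquad D_j=2^{14c\sigma_j}.$$
We have $t_j\le\sigma_j^2$ and $t_{j+1}\le 4t_j$. Furthermore, since $\alpha<1$,
\begin{equation}\label{eq-conv}
\sum_{j\ge 0}\frac{\sigma_j}{t_j}=O(1).
\end{equation}
We say that an $n$-vertex graph in $\EE(c,\alpha)$ is \emph{tame} if for every $j\ge 0$, at most $2n/t_j$ of its cyclic edges have an end of degree greater than $D_j$.

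The aim of this section is to reduce the counting problem to tame graphs. We use the fact that all but a few small connected sets see only a clique of one sparse shallow minor on the vertices
of large degree. This kind of argument is standard in the study of neighborhoods in sparse graphs; see e.g.~\cite{kernel}.

\begin{lemma}\label{lemma-tame}
Up to isomorphism, the number of $n$-vertex graphs in $\EE(c,\alpha)$ is at most $2^{O(n)}$ times the number of tame $n$-vertex graphs.
\end{lemma}
\begin{proof}
Let $G\in\EE(c,\alpha)$ have $n$ vertices. Let $U_j$ be the set of vertices whose degree in $G$ is greater than $D_j$, so that $U_0\supseteq U_1\supseteq\ldots$,
and let $k\ge 0$ be the least integer with $D_k\ge n$. Let $\varphi_j=2^{5c\sigma_j}$.
Since $2t_j+1\le 5\sigma_j^{1/\alpha}$, we have $\nabla_{2t_j}(G)\le\varphi_j$. Moreover, $|U_j|\le 2^{c+1}n/D_j$, and thus
\begin{equation}\label{eq-hubs}
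3\varphi_j^2|U_j|\le\frac{6n}{8^{\sigma_j}}\le\frac{n}{t_j}.
\end{equation}

We construct spanning subgraphs $G=G_0\supseteq G_1\supseteq\ldots\supseteq G_k$, where $G_{j+1}$ arises from $G_j$ by deleting a set $R_j$ of edges with an end in $U_j$.
Along with them, we choose forests $F_0\subseteq F_1\subseteq\ldots\subseteq F_k$ such that $F_j$ is a maximal spanning forest of $G_j-U_j$. This is possible, because
$G_j-U_j\subseteq G_{j+1}-U_{j+1}$. Since $G_k-U_j=G_j-U_j$, the maximality of $F_j$ gives
\begin{equation}\label{eq-forest}
F_j=F_k-U_j.
\end{equation}

Suppose that $j<k$ and that $G_j$ and $F_j$ are given. Apply Lemma~\ref{lemma-tree} with $t=t_j$ and $\Delta=D_j$ to each component of $F_j$ with at least $t_j$ vertices, and let $K_j$ be the
set of the removed edges. Then $|K_j|\le n/t_j$. We call the components of $F_j-K_j$ \emph{cells}. Each cell has radius less than $t_j$ and at most $(D_j+1)t_j$ vertices.
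A cell with fewer than $t_j$ vertices spans a component of $G_j-U_j$.
An edge is \emph{active} if it is cyclic in $G_j$ and joins a cell to $U_j$. For a cell $Q$, let $N(Q)$ be the set of vertices of $U_j$ joined to $Q$ by an active edge.

Start with the edgeless graph $A_j$ on $U_j$ and examine each cell $Q$ once. If $N(Q)$ contains two vertices that are not yet adjacent in $A_j$, add an edge between one such pair
and call $Q$ the \emph{witness} of this edge. In the end, $N(Q)$ is a clique of $A_j$ for every cell $Q$ which is not a witness. Contracting each witness into one end of its edge shows
that every subgraph of $A_j$ is a $2t_j$-minor of $G$. Hence, there are at most $\varphi_j|U_j|$ witnesses, and $A_j$ has an acyclic orientation with outdegrees at most $2\varphi_j$.
Fix such an orientation. We keep the following active edges.
\begin{itemize}
\item If $Q$ is a witness, we keep one active edge from $Q$ to each vertex of $N(Q)$.
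\item If $Q$ is not a witness and $N(Q)\neq\emptyset$, we keep a single active edge at $Q$. It leads to the vertex of the clique $N(Q)$ of which all the other vertices of $N(Q)$ are outneighbors.
\end{itemize}
Let $R_j$ consist of the remaining active edges. We claim the following.
\begin{itemize}
\item[($\star\star$)]\emph{At most $2n/t_j$ cyclic edges of $G_{j+1}$ have an end in $U_j$.}
\end{itemize}
Indeed, such an edge either has both ends in $U_j$, or it is an active edge that we kept. At most $\varphi_j|U_j|$ edges are of the first kind.
The edges kept at the witnesses form a $t_j$-minor on at most $(\varphi_j+1)|U_j|$ vertices, so there are at most $\varphi_j(\varphi_j+1)|U_j|$ of them.
The other cells with at least $t_j$ vertices contribute at most $n/t_j$ edges. Finally, let $Q$ be a cell with fewer than $t_j$ vertices which is not a witness.
A cycle of $G_{j+1}$ through the edge kept at $Q$ would contain a second edge between $Q$ and $U_j$. That edge would be active, and thus it would have been deleted.
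So the edge kept at $Q$ is not cyclic in $G_{j+1}$. Now ($\star\star$) follows from (\ref{eq-hubs}).

By ($\star\star$), the graph $G_k$ is tame. Moreover, $|R_j|\le 2n/t_{j-1}$ for $j\ge 1$ and $|R_0|\le 2^cn$, and thus $|R_j|=O(n/t_j)$ for every $j$.

\medskip

It remains to bound the number of graphs $G$ which can lead to a given graph $G_k$. There are at most $2^{2^cn}$ choices for $F_k$.
For $j=k-1,\ldots,0$, we recover $G_j$ from $G_{j+1}$ by specifying the following sets.
\begin{itemize}
\item The sets $U_j$ and $K_j$. By (\ref{eq-forest}), they determine the cells.
\item The set of kept edges that join a witness to the tail of its edge of $A_j$, and the set of those that join a witness to the head.
They determine $A_j$ with its orientation.
\item The set $R_j$. Each of its edges joins a vertex of a cell $Q$ to a vertex of $U_j$ which has a neighbor in $Q$ in $G_{j+1}$, or to an outneighbor in $A_j$ of such a vertex.
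Hence, $R_j$ is a subset of a known set of at most $n\cdot(D_j+1)t_jD_j\cdot(2\varphi_j+1)$ pairs.
\end{itemize}
Each of these five sets has $O(n/t_j)$ elements and is chosen from a known set of size at most $2^{O(\sigma_j)}n$. By Lemma~\ref{lemma-subsets} with $\sigma=\sigma_j$, the number of possibilities
at this step is $2^{O(n\sigma_j/t_j+n/\sigma_j)}$. The product over all $j$ is $2^{O(n)}$ by (\ref{eq-conv}), and the lemma follows by Observation~\ref{obs-iso}.
\end{proof}

\section{Fragility and the number of graphs}\label{sec-count}

Let $x(H)$ denote the \emph{cycle rank} of a graph $H$, that is, the number of edges outside of a maximal spanning forest.
Let $H^\circ$ be the subgraph formed by the cyclic edges of $H$ and their ends. Consider the finest equivalence on $E(H^\circ)$ in which two edges are equivalent
whenever they meet in a vertex whose degree in $H^\circ$ is two. Its classes are the \emph{threads} of $H$.

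\begin{observation}\label{obs-threads}
A cycle of $H$ that contains an edge of a thread contains the whole thread. The number of threads of $H$ is at most $3x(H)$.
\end{observation}
\begin{proof}
The first claim holds since all cycles lie in $H^\circ$. A component of $H^\circ$ which is a cycle has one thread and contributes $1$ to $x(H)$.
In any other component, suppress the vertices of degree two. This gives a multigraph of minimum degree at least three, whose edges correspond to the threads.
If it has $v$ vertices and $e$ edges, then $v\le 2e/3$, and its contribution to $x(H)$ is $e-v+1>e/3$.
\end{proof}

Deleting one edge of a long thread takes the whole thread out of all cycles. This is how we pay for the deleted edges in the next proof.

\begin{lemma}\label{lemma-count}
For $n\ge 2$, there are at most $2^{O(n(\log n)^{2-1/\alpha})}$ tame $n$-vertex graphs up to isomorphism.
\end{lemma}
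\begin{proof}
Let $G$ be a tame $n$-vertex graph. We construct spanning subgraphs $G=H_0\supseteq H_1\supseteq\ldots$ and sets $X_{j-1}\subseteq E(H_j)$ such that $H_j-X_{j-1}$ is a forest.
We start with $X_{-1}=E(G)$, and we write $x_j=x(H_j)$. Given $H_j$ and $X_{j-1}$, we define three sets of edges.
\begin{itemize}
\item The set $L_j$ contains one edge from each thread of $H_j$ with more than $\sigma_j$ edges. By Observation~\ref{obs-threads}, $|L_j|\le 3x_j$.
\item The set $B_j$ consists of the cyclic edges of $H_j$ with an end whose degree in $G$ is greater than $D_j$. Since $G$ is tame, $|B_j|\le 2n/t_j$.
\item Let $S_j$ be the graph formed by the edges that lie in threads of $H_j$ with at most $\sigma_j$ edges and do not belong to $B_j$.
It has at most $3\sigma_jx_j$ edges and maximum degree at most $D_j$. Let $C_j$ be the set obtained by applying Lemma~\ref{lemma-split} to $S_j$ with $\varepsilon=1/(24\sigma_j)$.
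Then $|C_j|\le x_j/8$, and since $\beta\ge 1$, the components of $S_j-C_j$ have at most $m_j=\min\bigl(n,2^{O(\sigma_j^\beta)}\bigr)$ vertices.
\end{itemize}
Let $X_j=L_j\cup B_j\cup C_j$. By Observation~\ref{obs-threads}, every cycle of $H_j-X_j$ is contained in $S_j-C_j$.
The edges of $S_j-C_j$ that do not belong to $X_{j-1}$ form a forest. Extend it to a maximal spanning forest $T_j$ of $S_j-C_j$, let $R_j$ be the set of the other edges of $S_j-C_j$,
and let $H_{j+1}=H_j-R_j$. The graph $S_j-C_j$ contains no edge of $X_j$. Hence, $X_j\subseteq E(H_{j+1})$, and $H_{j+1}-X_j$ is a forest containing $T_j$. Furthermore,
\begin{equation}\label{eq-rj}
R_j\subseteq X_{j-1}\qquad\text{and}\qquad x_{j+1}=x_j-|R_j|.
\end{equation}
For large $j$, both $L_j$ and $B_j$ are empty, and then $x_{j+1}\le|X_j|\le x_j/8$. Therefore, only finitely many of the numbers $x_j$ are non-zero.
The crucial claim is that
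\begin{equation}\label{eq-total}
\Phi=\sum_{j\ge 0}\sigma_jx_j=O(n).
\end{equation}

Let $y_j$ be the number of cyclic edges of $H_j$. Consider an edge $e\in R_{j+1}\cap L_j$ and the thread of $H_j$ containing it. Every cycle of $H_j$ that uses an edge of this thread contains $e$,
and $e\notin E(H_{j+2})$. Thus, no edge of the thread is a cyclic edge of $H_{j+2}$. The thread has more than $\sigma_j$ edges, and distinct edges of $L_j$ lie in distinct threads.
It follows that $\sigma_j|R_{j+1}\cap L_j|\le y_j-y_{j+2}$, and so
$$\sum_{j\ge 0}\sigma_j|R_{j+1}\cap L_j|\le y_0+y_1\le 2|E(G)|.$$
By (\ref{eq-rj}), we have $x_j=\sum_{i\ge j}|R_i|$ and $|R_{j+1}|\le|R_{j+1}\cap L_j|+2n/t_j+x_j/8$. Consequently,
\begin{align*}
\Phi&\le 2\sum_{i\ge 0}\sigma_i|R_i|=2|R_0|+4\sum_{j\ge 0}\sigma_j|R_{j+1}|\\
&\le 10|E(G)|+8n\sum_{j\ge 0}\frac{\sigma_j}{t_j}+\frac{\Phi}{2}.
\end{align*}
Since $\Phi$ is finite, (\ref{eq-total}) follows from (\ref{eq-conv}).

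\medskip

By (\ref{eq-total}), there exists $k=O(\log n)$, depending only on $n$, $c$ and $\alpha$, such that $H_k$ is a forest. Let us bound the number of graphs $G$ which can lead to a given forest $H_k$.
There are $2^{O(\log^2n)}$ choices for the sequence $x_0,\ldots,x_{k-1}$. We fix one that satisfies (\ref{eq-total}), and we recover $H_j$ from $H_{j+1}$ for $j=k-1,\ldots,0$.

Let $Z_j$ be the set of ends of the edges of $R_j$. Both ends of each such edge lie in the same component of $T_j$, and so at most $|R_j|\le x_j$ components of $T_j$ intersect $Z_j$.
They are disjoint subtrees of the forest $H_{j+1}-X_j$. Hence, we can separate them from one another by removing at most $x_j$ edges of this forest, none of which belongs to these subtrees.
Let $Y_j$ consist of the removed edges and of $X_j$. Then $|Y_j|\le 6x_j+2n/t_j$. Each component of $H_{j+1}-Y_j$ contains at most $m_j$ vertices of $Z_j$, and each edge of $R_j$ joins two vertices
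of $Z_j$ in the same component.

We first specify $Y_j\subseteq E(H_{j+1})$ and $Z_j\subseteq V(G)$, and then we specify $R_j$ as a subset of a known set of at most $nm_j$ pairs. By Lemma~\ref{lemma-subsets} with $\sigma=\sigma_j$,
the logarithm of the number of possibilities is
$$O\bigl((j+1)(x_j+n/t_j)+n/\sigma_j+x_j\log m_j\bigr).$$
We have $j+1\le\sigma_j$, and
$$\log m_j=(\log m_j)^{1/\beta}(\log m_j)^{1-1/\beta}=O\bigl(\sigma_j(\log n)^{2-1/\alpha}\bigr).$$
By (\ref{eq-conv}) and (\ref{eq-total}), the sum of these bounds over all $j$ is $O\bigl(n(\log n)^{2-1/\alpha}\bigr)$.
There are at most $4^n$ forests up to isomorphism, and thus Observation~\ref{obs-iso} finishes the proof.
\end{proof}

Let us remark that this proof uses the expansion only through Lemma~\ref{lemma-split} and the bound on the number of edges. Hence, it also shows the following.
A subgraph-closed class of bounded maximum degree is tiny whenever, for every $\varepsilon\in(0,1]$, each of its graphs can be split into components of size $2^{O(1/\varepsilon)}$ by removing
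at most an $\varepsilon$-fraction of the edges.

\section{Small classes and expansion}\label{sec-threshold}

We now turn to the lower bounds. Let $c_m$ be the number of simple cubic graphs with vertex set $\{1,\ldots,m\}$. Bender and Canfield~\cite{bender} proved that for even $m$,
$$c_m=(1+o(1))\,\frac{e^{-2}(3m)!}{(3m/2)!\,2^{3m/2}\,6^m}.$$
By Stirling's formula, it follows that for all sufficiently large even $m$,
\begin{equation}\label{eq-cubic}
c_m/m!\ge(m/5)^{m/2}.
\end{equation}
For an integer $s\ge 1$, an \emph{$(m,s)$-graph} is obtained from a simple cubic graph on $m$ vertices by replacing every edge by a path of length $s$.
It has $m+3m(s-1)/2\le 3ms/2$ vertices, and it determines the cubic graph.

\begin{lemma}\label{lemma-subdiv}
Let $G$ be an $(m,s)$-graph. Then $\nabla_r(G)\le 2$ for $r<s$, and $\nabla_r(G)\le\min(2^{2r/s},m)$ for $r\ge s$.
\end{lemma}
\begin{proof}
Consider one of the subgraphs contracted to form an $r$-minor, and a rooted spanning tree of this subgraph of depth at most $r$. For each edge of $G$ leaving the subgraph, attach a new leaf
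to the end of this edge in the tree. The resulting tree has maximum degree at most three and at most $m$ vertices of degree three, and thus it has at most $m+2$ leaves.
Moreover, each path from the root contains at most $\lfloor r/s\rfloor+1$ vertices of degree three, and so there are at most $2^{\lfloor r/s\rfloor+2}$ new leaves.
Both numbers bound the maximum degree of the $r$-minor. Therefore, $\nabla_r(G)\le\min\bigl(2^{\lfloor r/s\rfloor+1},m/2+1\bigr)$, which implies the claim.
\end{proof}

We now have everything needed for the two main results.

\begin{proof}[Proof of Theorem~\ref{thm-count}]
The upper bound follows from Lemmas~\ref{lemma-tame} and~\ref{lemma-count}. For the lower bound, let $n$ be large, let $s=\lceil 2(\log n)^{1/\alpha-1}\rceil$, and let $m$ be the largest even integer
with $3ms/2\le n$. If $r^\alpha\ge\log n$, then $m\le 2^{r^\alpha}$. Otherwise, $r^{1-\alpha}\le s/2$, and thus $2r/s\le r^\alpha$. By Lemma~\ref{lemma-subdiv}, all $(m,s)$-graphs belong to
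$\EE(c,\alpha)$, and this remains true after we add isolated vertices to bring their order to $n$. By (\ref{eq-cubic}), we obtain at least
$(m/5)^{m/2}=2^{\Omega(n(\log n)/s)}=2^{\Omega(n(\log n)^{2-1/\alpha})}$ pairwise non-isomorphic graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\log f(r)=O(\sqrt{r})$, then $\Ex(f)\subseteq\EE(c,1/2)$ for some $c\ge 1$, and $\Ex(f)$ is tiny by Theorem~\ref{thm-count}. This proves (a) and one implication of (c).

For the remaining claims, we first show that for every $K\ge 2$, there exists an integer $R\ge 1$ such that
\begin{equation}\label{eq-line}
\log f(r)\ge Kr/\sqrt{R}\qquad\text{for }0\le r\le R.
\end{equation}
In case (b), choose $r_0\ge 1$ so that $\log f(r)\ge K\sqrt{r}$ for $r\ge r_0$, and let $R\ge(Kr_0)^2$. Then (\ref{eq-line}) holds for $r\ge r_0$ since $r\le R$, and for $r<r_0$ since $f(r)\ge 2$.
In case (c), suppose that $\log f(r)$ is not $O(\sqrt{r})$, and choose $R\ge 1$ with $\log f(R)\ge 2K\sqrt{R}$. For $r\le R$, we have $\log f(r)\ge\frac{r+1}{R+1}\log f(R)\ge Kr/\sqrt{R}$, as required.

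Let $K$ be large, let $s=\lceil 2\sqrt{R}/K\rceil$ and let $m=2^{\lfloor K\sqrt{R}\rfloor}$. By (\ref{eq-line}), we have $2^{2r/s}\le f(r)$ for $r\le R$, and $m\le f(R)\le f(r)$ for $r>R$.
Hence, Lemma~\ref{lemma-subdiv} shows that all $(m,s)$-graphs belong to $\Ex(f)$. Let $n$ be their number of vertices.
We obtain distinct $(m,s)$-graphs on $\{1,\ldots,n\}$ by choosing the $m$ vertices of degree three, a cubic graph on them, and the positions of the other vertices on the subdivided edges.
By (\ref{eq-cubic}) and since $n\le 3ms/2$, their number is at least
$$\binom{n}{m}c_m(n-m)!=n!\,\frac{c_m}{m!}\ge n!\,(m/5)^{n/(3s)}.$$
As $s\le 2\sqrt{R}$ and $\log(m/5)\ge K\sqrt{R}-4$, this is at least $n!\,2^{(K-4)n/6}$. Since $K$ can be arbitrarily large, the class $\Ex(f)$ is not small.
\end{proof}

\end{document}
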